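\documentclass[oneside, 12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shA}{\mathscr{A}}
\newcommand{\shC}{\mathscr{C}}
\newcommand{\shF}{\mathscr{F}}
\newcommand{\shR}{\mathscr{R}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\red}{{\operatorname{red}}}
\newcommand{\ra}{\rightarrow}
\newcommand{\quadand}{\quad\text{and}\quad}

\begin{document}

\title[Non-normal fibers]{Mori fiber spaces with non-normal fibers in large characteristic}
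\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 14G17, 14J45, 14D06}

\begin{abstract}
We show that no linear function of the relative dimension $n$ bounds the characteristics
in which the general fiber of a terminal Mori fiber space can be non-normal or non-reduced.
Both phenomena occur for primes up to about $n^2/2$.
Non-reduced fibers occur in the same range for fibrations with numerically trivial canonical class.
The non-reducedness need not come from the base of any rational map from the generic fiber,
contrary to a statement of Ji and Waldron.
The examples are quotients of the product of a weighted projective space and supersingular elliptic curves
by a foliation of rank one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The minimal model program aims to decompose a variety by two kinds of fibrations $f:X\ra T$,
namely Mori fiber spaces and fibrations whose canonical class is numerically trivial on the fibers.
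In both cases the total space has $\QQ$-factorial terminal singularities.
In characteristic zero, the general fiber is again terminal.
In characteristic $p>0$ it may be non-normal, or even non-reduced,
and one would like to know for which primes this happens in a given relative dimension $n$.

For $n=1$ the answer goes back to Tate's genus change formula \cite{Tate 1952}:
the primes are $p=2$ for conic bundles, and $p\leq 3$ for genus-one fibrations.
Building on work of Tanaka \cite{Tanaka 2018}, Patakfalvi and Waldron \cite{Patakfalvi; Waldron 2022}
extended this formula to all dimensions, in order to confine the pathologies to small primes.
On the normalization $Z$ of the reduced geometric generic fiber, the class $K_X$ pulls back to
$$
K_Z+(p-1)C
$$
for some effective Weil divisor $C$. They deduced that terminal Mori fiber spaces with $n=2$
have normal general fibers for $p\geq 5$. For arbitrary $n$, and under the assumption that $Z$ is smooth,
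they showed that a non-normal general fiber forces $p\leq n+1$ for Mori fiber spaces,
and $p\leq n+2$ in the $K$-trivial case.
Ji and Waldron \cite{Ji; Waldron 2021} studied non-reduced fibers of Mori fiber spaces without this assumption,
in the range $p>2n+1$.

The known examples are consistent with a linear bound as well.
The generic Fermat hypersurface of degree $p$ is regular and geometrically non-reduced
(compare \cite{Schroeer 2010}), and it is Fano for $p\leq n+1$.
The wild conic bundles of Mori and Saito \cite{Mori; Saito 2003} and the del Pezzo surfaces of
Schr\"oer \cite{Schroeer 2007} and Maddock \cite{Maddock 2016} have $p=2$.
Recently, Wang and Zhang \cite{Wang; Zhang 2026} constructed regular $K$-trivial surfaces that are geometrically non-normal,
in characteristics $p\leq 7$.
This leaves open whether Tate's theorem has an analogue in which the bound on $p$ is \emph{linear in $n$}.
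Our main result is that it has none:

\begin{maintheorem}
{\rm (See Theorem \ref{non-normal})}
Let $n\geq 4$ and $n+2\leq p\leq (n+1)(n+2)/2$. Then in characteristic $p$ there is a terminal Mori fiber space
of relative dimension $n$ over an elliptic curve whose geometric fibers are all integral and non-normal.
\end{maintheorem}

Thus non-normal fibers appear in relative dimension $n<\sqrt{2p}$, for every prime $p\geq 11$.
One more dimension suffices for non-reduced fibers:

\begin{maintheorem}
{\rm (See Theorems \ref{non-reduced} and \ref{primitive})}
Let $n\geq 5$ and $n+1\leq p\leq n(n+1)/2+1$. Then in characteristic $p$ there is a terminal Mori fiber space $X\ra T$
of relative dimension $n$ over an abelian surface whose geometric fibers are all nowhere reduced.
Yet every intermediate field $k(T)\subset M\subsetneq k(X)$ is separable over $k(T)$.
\end{maintheorem}

The last assertion conflicts with the theorem on Fano varieties stated in \cite{Ji; Waldron 2021}, Section 1.3,
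according to which for $p>2n+1$ all non-reducedness comes from the base of a fibration with positive-dimensional fibers.
Our first counterexample has $n=5$ and $p=13$. The comparison is made in Section \ref{Function field}.

The same construction applies to varieties with numerically trivial canonical class:

\begin{maintheorem}
{\rm (See Theorem \ref{k-trivial})}
In every characteristic $p\geq 17$ there is a projective Gorenstein terminal variety with $K_X\equiv 0$
that is fibered over an abelian variety, with nowhere reduced geometric fibers of dimension $n<\sqrt{2p}+3p^{1/4}$.
\end{maintheorem}

The idea is as follows. The linear bounds reflect the fact that a smooth Fano variety has index at most $n+1$.
The weighted projective space $\PP(1,2,\ldots,n+1)$ has index $(n+1)(n+2)/2$,
and it carries the twisted vector field
$$
x_2\frac{\partial}{\partial x_1}+x_3\frac{\partial}{\partial x_2}+\ldots+x_{n+1}\frac{\partial}{\partial x_n}
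$$
of degree one, whose only zero is $(1:0:\ldots:0)$. We remove this zero by adding $x_1\partial$,
where $\partial$ is an invariant vector field on a supersingular elliptic curve.
Dividing the product by the resulting foliation lowers the index by $p-1$, and leaves only tame quotient singularities
on the total space. The fibers, however, become singular along the divisor $x_1=0$, where the foliation is tangent to them.

The ingredients have precedents. Maddock \cite{Maddock 2016} used quotients by foliations to produce
regular varieties that are geometrically non-normal.
If all weights equal one, our construction reduces to the families of Moret-Bailly \cite{Moret-Bailly 1981},
as generalized by R\"ossler and Schr\"oer \cite{Roessler; Schroeer 2022}.
Our graded rings are \'etale locally the invariant rings of linear representations of $\alpha_p$.
The singularities of these rings were studied by Tonini and Yasuda \cite{Tonini; Yasuda 2018}
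and by Posva, R\"osler and Yasuda \cite{Posva; Roesler; Yasuda 2026},
and the number called $N$ below already appears in Yasuda's work \cite{Yasuda 2014} on $\ZZ/p\ZZ$.
Here we study the homogeneous spectra of these rings, and their fibers over the locus of fixed points.

Two questions are not settled in this paper. The total spaces in our theorems are singular, so the examples do not exclude
a linear bound for smooth total spaces. Moreover, we prove no general upper bound.
We only show that $(n+1)(n+2)/2$ cannot be improved by other choices of weights and derivations in our construction.

\medskip
The sections have the following content.
Section \ref{Quotients} collects local facts on quotients by vector fields.
The fibrations are defined in Section \ref{Foliations}, and their singularities and canonical classes
are computed in Section \ref{Singularities}.
In Section \ref{Fibers} we describe the fibers and prove the existence theorems.
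Section \ref{Function field} treats the function field in the non-reduced case,
and Section \ref{Weights} contains the bound for the weights.

\section{Quotients by vector fields}
\label{Quotients}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$.
A \emph{fibration} is a morphism $f:X\ra T$ of normal projective varieties with $f_*\O_X=\O_T$.
It is a \emph{terminal Mori fiber space} if $X$ is $\QQ$-factorial and terminal, $\dim(T)<\dim(X)$,
the relative Picard number is one, and $-K_X$ is relatively ample.

Let $U$ be a smooth variety of dimension $d$, and $\theta$ be a vector field without zeros that is $p$-closed,
which means $\theta^p\in\O_U\theta$. The quotient $V=U/\theta$ has the same topological space as $U$, and its structure sheaf
is the kernel of $\theta$. We use the following standard facts, see \cite{Rudakov; Shafarevich 1976} and \cite{Ekedahl 1987}.
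The variety $V$ is smooth, and $q:U\ra V$ is finite and purely inseparable of degree $p$.
At each closed point $u\in U$, with image $v\in V$, there are formal coordinates $z,w_2,\ldots,w_d$ such that
$\theta(z)$ is a unit and $\theta(w_i)=0$. Hence
\begin{equation}
\label{coordinates}
\O_{U,u}^\wedge=k[[z,w_2,\ldots,w_d]]\quadand \O_{V,v}^\wedge=k[[z^p,w_2,\ldots,w_d]].
\end{equation}
Here $z$ may be replaced by any element of the maximal ideal on which $\theta$ takes an invertible value.
The quotient depends only on the invertible subsheaf $\shF=\O_U\theta$ of the tangent sheaf.
So it is also defined for subsheaves $\shF$ that are merely locally of this form, and
\begin{equation}
\label{canonical formula}
q^*\omega_V\simeq\omega_U\otimes\shF^{\otimes(1-p)}.
\end{equation}

We need two consequences of \eqref{coordinates}. The first will control the fibers.

\begin{lemma}
\label{differential}
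For each $h\in\O_{U,u}^\wedge$, the differential of $h^p$ as a function on $V$ is
$$
d(h^p)=\bigl(\theta(h)/\theta(z)\bigr)^p\,d(z^p).
$$
\end{lemma}

\proof
Write $h=\sum_{i=0}^{p-1}h_iz^i$ with $h_i\in\O_{V,v}^\wedge$. Then $h^p=\sum h_i^p(z^p)^i$ has differential
$(\sum ih_iz^{i-1})^p\,d(z^p)$, and the sum in parentheses is $\theta(h)/\theta(z)$.
\qed

\medskip
The second will control the singularities. Let $r$ be prime to $p$, and suppose that $\mu_r$ acts on $U$ and fixes $u$.
Then $\O_{U,u}$ is graded by $\ZZ/r\ZZ$. We call the degrees for this grading \emph{weights}.

\begin{lemma}
\label{weights quotient}
Suppose that $\theta$ raises weights by one. Then the weights on the cotangent space of $v\in V$
are obtained from those on the cotangent space of $u\in U$ by replacing one weight $-1$ by $-p$.
\end{lemma}

\proof
The linear form $h\mapsto\theta(h)(u)$ on $\mathfrak m_u/\mathfrak m_u^2$ is non-zero, and vanishes in all weights other than $-1$.
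We may therefore choose $z$ in \eqref{coordinates} homogeneous of weight $-1$.
The equivariant map $\mathfrak m_v/\mathfrak m_v^2\ra\mathfrak m_u/\mathfrak m_u^2$
has one-dimensional kernel and cokernel, which are generated by the classes of $z^p$ and $z$, respectively.
\qed

\medskip
Finally, recall the Reid--Tai Criterion (\cite{Reid 1987}, Theorem 4.11).
Suppose that $\mu_r$ acts on a smooth variety with weights $b_1,\ldots,b_d$ at a fixed point.
Then the quotient is terminal at the image of this point provided that
\begin{equation}
\label{reid-tai}
\sum_{i=1}^d\Bigl\langle\frac{lb_i}{e}\Bigr\rangle>1
\end{equation}
for each divisor $e>1$ of $r$ and each integer $l$ prime to $e$. The brackets denote fractional parts.
The criterion is valid in our situation: since $p\nmid r$, the action can be linearized \'etale locally,
and the discrepancies are computed on a toric resolution, independently of the characteristic.

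\section{Foliations on weighted projective spaces}
\label{Foliations}

Fix a sequence of integers $(m_1,\ldots,m_b)$, called the \emph{type}, subject to
\begin{equation}
\label{type}
m_1\geq m_2\geq\ldots\geq m_b\geq 1\quadand 5\leq m_1<p.
\end{equation}
To it we attach the numbers
$$
n=\sum_{j=1}^b m_j-1\quadand N=\sum_{j=1}^b\frac{m_j(m_j+1)}{2}.
$$
In this section we construct a fibration of relative dimension $n$ over an abelian variety of dimension $b$.

Choose a supersingular elliptic curve $E$ and a non-zero invariant vector field $\partial$ on it.
Then $\partial^p=0$. Near each closed point of $E$ there is a function $s$ with $\partial(s)=1$.
Indeed, if $z$ is a uniformizer, then $\partial^{p-1}(z^{p-1})$ is a unit annihilated by $\partial$, and one may take
$s=\partial^{p-2}(z^{p-1})/\partial^{p-1}(z^{p-1})$.

Set $S=E^b$, and let $\partial_1,\ldots,\partial_b$ be the vector fields coming from the factors.
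Let $S\ra T=S^{(p)}$ be the relative Frobenius. We identify the underlying spaces, so that $\O_T=\O_S^p$
is the common kernel of the $\partial_j$. By the preceding paragraph, $S$ locally has \'etale coordinates $s_1,\ldots,s_b$
with $\partial_j=\partial/\partial s_j$. The powers $t_j=s_j^p$ are then \'etale coordinates on $T$.

Consider the sheaf of graded polynomial algebras
$$
\shR=\O_S[x_{ji}\mid 1\leq j\leq b,\ 1\leq i\leq m_j],\qquad \deg(x_{ji})=i.
$$
There are $n+1$ variables, and their degrees add up to $N$. On $\shR$ we have the derivations
$$
D=\sum_{j=1}^b\Bigl(x_{j1}\partial_j+\sum_{i=1}^{m_j-1}x_{j,i+1}\frac{\partial}{\partial x_{ji}}\Bigr)
\quadand
H=\sum_{j,i}i\,x_{ji}\frac{\partial}{\partial x_{ji}}.
$$
The first is homogeneous of degree one, and the second is the Euler derivation.

\begin{lemma}
\label{independent}
We have $D^p=0$, $H^p=H$ and $[H,D]=D$. The vector fields $D$ and $H$ are linearly independent at each point of
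$\Spec(\shR)$ where some $x_{ji}$ is non-zero.
\end{lemma}

\proof
In local coordinates, $D$ acts by
$$
s_j\longmapsto x_{j1}\longmapsto x_{j2}\longmapsto\ldots\longmapsto x_{jm_j}\longmapsto 0.
$$
Since $m_j+1\leq p$, the derivation $D^p$ annihilates all coordinates, and thus vanishes.
The other two relations hold because $H$ multiplies each homogeneous element by its degree.

Suppose $\alpha D+\beta H$ vanishes at a point as in the statement. Choose $j$ so that some $x_{ji}$ is non-zero there,
and let $i$ be the largest such index. Applying the tangent vector to $x_{ji}$ gives $\beta ix_{ji}=0$.
Hence $\beta=0$, because $i<p$. Applying it to $x_{j,i-1}$, or to $s_j$ if $i=1$, now gives $\alpha x_{ji}=0$.
\qed

\medskip
Let $\shA\subset\shR$ be the kernel of $D$. This is a graded subalgebra containing $\shR^p$.
Since $\shR$ is finite over $\shR^p=\O_T[x_{ji}^p]$, the $\O_T$-algebra $\shA$ is of finite type.
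On $\O_S$ we have $D=\sum x_{j1}\partial_j$, so the part of degree zero is $\shA_0=\O_T$. Set
$$
X=\Proj(\shA)\quadand Y=\Proj(\shR)=S\times P,
$$
where $P=\PP(1,\ldots,m_1,\ldots,1,\ldots,m_b)$ is the weighted projective space with coordinates $x_{ji}$.
These are projective varieties. We obtain morphisms
$$
\pi:Y\longrightarrow X\quadand f:X\longrightarrow T,
$$
where $\pi$ is a finite universal homeomorphism, and $f\circ\pi$ is the composition $Y\ra S\ra T$.

To describe $X$ locally, fix one of the variables $x=x_{ji}$, and let $a=i$ be its degree.
Adjoin to $\shR[1/x]$ a root $\xi=x^{1/a}$, of degree one. This extension is \'etale because $a<p$,
so $D$ and $H$ extend to it. It has the form $\shC[\xi^{\pm 1}]$, where $\shC$ is the polynomial algebra over $\O_S$
in the $n$ elements $x_{ji}/\xi^i$ with $x_{ji}\neq x$. Put
$$
U=\Spec(\shC)=S\times\AA^n\quadand \theta=\xi^{-1}D:\shC\longrightarrow\shC.
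$$
The group $\mu_a$ acts on the extension, with $\xi^{-1}$ of weight one and $\shR[1/x]$ of weight zero.
Thus $x_{ji}/\xi^i$ has weight $i$, and $\theta$ raises weights by one.
The quotient $U/\mu_a$ is the open set $x\neq 0$ in $Y$.

\begin{proposition}
\label{charts}
The vector field $\theta$ on $U$ is $p$-closed and has no zeros. In particular, $V=U/\theta$ is smooth.
The open set $x^p\neq 0$ in $X$ is the quotient $V/\mu_a$.
\end{proposition}

\proof
On $\shC[\xi^{\pm1}]$, consider the derivation
$$
\tilde\theta=\xi^{-1}\Bigl(D-\frac{D(\xi)}{\xi}H\Bigr).
$$
It annihilates $\xi$ and restricts to $\theta$ on $\shC$. By Lemma \ref{independent} it has no zeros, so neither has $\theta$.
The same lemma shows that $D$ and $H$ span a restricted Lie algebra.
By the formulas of Jacobson and Hochschild for $p$-th powers of sums and multiples of derivations,
the module generated by $D$ and $H$ is then closed under $p$-th powers.
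Hence $\tilde\theta^p=\alpha\tilde\theta+\beta H$ for some functions $\alpha,\beta$. Evaluating on $\xi$ gives $\beta=0$.
Then $\alpha$ has degree zero, and $\theta^p=\alpha\theta$.

Finally, $\shA[1/x^p]_0$ is the kernel of $D$ on $\shR[1/x]_0=\shC^{\mu_a}$.
This is the ring of $\mu_a$-invariants in the kernel of $\theta$.
\qed

\begin{corollary}
\label{fibration}
The variety $X$ is normal, $\QQ$-factorial and Cohen--Macaulay.
The morphism $f:X\ra T$ is a flat fibration of relative Picard number one.
Its geometric fibers are irreducible of dimension $n$.
\end{corollary}

\proof
The first three properties hold for quotients of smooth varieties by finite groups of order prime to $p$.
A section of $f_*\O_X$ pulls back to a section of $\O_S$ that is annihilated by $D$, so $f_*\O_X=\O_T$.
The morphisms $\pi:Y\ra X$ and $S\ra T$ are finite universal homeomorphisms.
Therefore the relative Picard number, and the topological spaces of the geometric fibers, are the same for $f$ as for
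the projection $S\times P\ra S$.
Flatness follows because $X$ is Cohen--Macaulay, $T$ is smooth, and all fibers have the same dimension.
\qed

\section{Singularities and canonical class}
\label{Singularities}

We keep the notation of the previous section.
Let $u$ be a closed point in one of the charts $U$. Its stabilizer is $\mu_r\subset\mu_a$,
where $r$ is the greatest common divisor of the degrees of those variables that do not vanish at $u$.
The image $v\in V$ has the same stabilizer, because $U\ra V$ is bijective.
Note that the variable $x$, which gives no coordinate on $U$, has degree $a\equiv 0$ modulo $r$.
Disregarding zeros, the weights at $u$ are thus the residues of
\begin{equation}
\label{list}
1,2,\ldots,m_1,\quad 1,2,\ldots,m_2,\quad\ldots,\quad 1,2,\ldots,m_b
\end{equation}
modulo $r$. By Lemma \ref{weights quotient}, the weights at $v$ arise by replacing one residue $-1$ by $-p$.

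\begin{proposition}
\label{terminal}
The variety $X$ has terminal singularities.
\end{proposition}

\proof
We verify \eqref{reid-tai} at the point $v$. Let $e>1$ be a divisor of $r$, and let $l$ be prime to $e$.
Then $e\leq m_1<p$. The fractional parts of $-l/e$ and $-pl/e$ both lie between $1/e$ and $(e-1)/e$.
So replacing $-1$ by $-p$ lowers the sum in \eqref{reid-tai} by at most $(e-2)/e$.
Using only the first $m_1$ entries in \eqref{list}, it therefore suffices to show
$$
\sigma-\frac{e-2}{e}>1,\qquad\text{where}\quad \sigma=\sum_{i=1}^{m_1}\Bigl\langle\frac{li}{e}\Bigr\rangle.
$$
Each complete system of non-zero residues contributes $(e-1)/2$ to $\sigma$.
For $e\geq 5$ this gives $\sigma\geq 2$, which is enough. In the remaining cases we use $m_1\geq 5$.
For $e=2$, the indices $i=1,3,5$ give $\sigma\geq 3/2$.
For $e=3$, the indices $i=1,2,4,5$ give $\sigma-1/3\geq 5/3$.
For $e=4$, the indices $i=1,2,3,5$ give $\sigma-1/2\geq 5/4$.
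\qed

\medskip
Let $P^\circ\subset P$ be the open set where the non-vanishing variables have degrees with greatest common divisor one.
It contains the locus $x_{11}\neq 0$ and the locus $x_{12}x_{13}\neq 0$, so its complement has codimension at least two.
Set $Y^\circ=S\times P^\circ$ and $X^\circ=\pi(Y^\circ)$.
The maps $U\ra Y$ and $V\ra X$ are \'etale over these open sets, so $Y^\circ$ and $X^\circ$ are smooth.
Write $\O_Y(d)$ for the pullback of $\O_P(d)$.

\begin{proposition}
\label{canonical class}
The class $\pi^*K_X$ corresponds to the sheaf $\O_Y(p-1-N)$. Consequently:
\begin{enumerate}
\item If $p\leq N$, then $f:X\ra T$ is a terminal Mori fiber space.
\item If $p=N+1$, then $X$ is Gorenstein and $K_X\equiv 0$.
\end{enumerate}
\end{proposition}

\proof
The sheaf $\O_Y(-1)$ is invertible on $Y^\circ$. If $h$ is a local section, the derivation $hD$ has degree zero,
and thus defines a vector field. This identifies $\O_{Y^\circ}(-1)$ with a subsheaf $\shF$ of the tangent sheaf,
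whose pullback to each chart $U$ is generated by $\theta$.
By Proposition \ref{charts}, the quotient of $Y^\circ$ by $\shF$ is $X^\circ$.
Since $\omega_S$ is trivial, we have $\omega_{Y^\circ}\simeq\O_{Y^\circ}(-N)$, and \eqref{canonical formula} gives
$$
\pi^*\omega_{X^\circ}\simeq\O_{Y^\circ}(p-1-N).
$$
This determines the divisor class on $Y$.

The class of $\O_P(1)$ is an ample $\QQ$-Cartier class, and $\pi$ is finite and surjective.
Hence $-K_X$ is relatively ample for $p\leq N$, and numerically trivial for $p=N+1$.
Together with Corollary \ref{fibration} and Proposition \ref{terminal}, this proves (1).
The weights at $v$ add up to $N+1-p$ modulo $r$. So for $p=N+1$ all stabilizers act with determinant one,
and $X$ is Gorenstein.
\qed

\section{Non-normal and non-reduced fibers}
\label{Fibers}

We now determine where the fibration $f:X\ra T$ fails to be smooth. The answer depends on the length $b$ of the type.

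\begin{proposition}
\label{fibers}
If $b=1$, every geometric fiber of $f$ is integral, and singular along the divisor $x_{11}=0$.
In particular, it is not normal. If $b\geq 2$, every geometric fiber is nowhere reduced.
\end{proposition}

\proof
Since $f$ is flat, a geometric fiber is smooth at a point if and only if $f$ is smooth there.
Over $X^\circ$ this can be tested on the \'etale charts $V$.
There it means that $dt_1,\ldots,dt_b$ are linearly independent in the cotangent space.
We have $t_j=s_j^p$ and $\theta(s_j)=x_{j1}/\xi$. So Lemma \ref{differential} gives
$$
dt_j=\Bigl(\frac{x_{j1}}{\xi\,\theta(z)}\Bigr)^p\,d(z^p)
$$
at each closed point of $V$, and $d(z^p)$ is non-zero in the cotangent space.

If $b\geq 2$, the differentials $dt_j$ are proportional. Then $f$ is smooth at no point of $X^\circ$.
This open set is dense in every fiber, so the irreducible geometric fibers are non-reduced at their generic points.

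If $b=1$, the non-smooth locus of $f$ in $X^\circ$ is the image of the divisor $x_{11}=0$.
Each geometric fiber is therefore generically smooth.
It is also irreducible and Cohen--Macaulay, hence integral.
The divisor $x_{11}=0$ in $P$ meets $P^\circ$, so the fiber is singular in codimension one.
\qed

\medskip
It remains to choose the type.

\begin{theorem}
\label{non-normal}
Suppose $n\geq 4$ and $n+2\leq p\leq (n+1)(n+2)/2$. Then there is a terminal Mori fiber space
of relative dimension $n$ over an elliptic curve whose geometric fibers are all integral and non-normal.
\end{theorem}

\proof
Take $b=1$ and $m_1=n+1$. This satisfies \eqref{type}, and $N=(n+1)(n+2)/2$.
Now apply Propositions \ref{canonical class} and \ref{fibers}.
\qed

\begin{theorem}
\label{non-reduced}
Suppose $n\geq 5$ and $n+1\leq p\leq n(n+1)/2+1$. Then there is a terminal Mori fiber space
of relative dimension $n$ over an abelian surface whose geometric fibers are all nowhere reduced.
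\end{theorem}

\proof
Apply the same propositions to the type $(n,1)$, which has $N=n(n+1)/2+1$.
\qed

\begin{corollary}
\label{square root}
For each $p\geq 11$ there is a terminal Mori fiber space with integral non-normal geometric fibers of dimension $n<\sqrt{2p}$.
For each $p\geq 13$ there is one with non-reduced geometric fibers of dimension $n<\sqrt{2p}+1$.
In particular, there is no constant $c$ such that $p>cn$ ensures normality, or even reducedness, of the general fiber.
\end{corollary}

\proof
Let $n$ be minimal with $p\leq (n+1)(n+2)/2$. Then $n\geq 4$ and $n(n+1)/2<p$.
Hence $n<\sqrt{2p}$ and $n+2\leq p$, and Theorem \ref{non-normal} applies.
For the second assertion, let $n$ be minimal with $p\leq n(n+1)/2+1$. Then $n\geq 5$ and $n(n-1)/2<p$.
Hence $n<\sqrt{2p}+1$ and $n+1\leq p$, and Theorem \ref{non-reduced} applies.
\qed

\medskip
For a numerically trivial canonical class we need the equality $N=p-1$, which can be arranged with at most four entries in the type.

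\begin{theorem}
\label{k-trivial}
Suppose $p\geq 17$. Then there is a projective $\QQ$-factorial Gorenstein terminal variety $X$ with $K_X\equiv 0$,
and a fibration $X\ra T$ onto an abelian variety of dimension at most four,
whose geometric fibers are nowhere reduced and have dimension $n<\sqrt{2p}+3p^{1/4}$.
\end{theorem}

\proof
Let $m_1$ be maximal with $m_1(m_1+1)/2\leq p-2$. Then $m_1\geq 5$ and $m_1+1/2<\sqrt{2p}$. The remainder
$$
R=p-1-m_1(m_1+1)/2
$$
satisfies $1\leq R\leq m_1+1$. By the theorem of Gau\ss, every positive integer is a sum of at most three positive triangular numbers.
So we may write $R=\sum_{j=2}^bm_j(m_j+1)/2$ with $2\leq b\leq 4$, where $m_1\geq m_2\geq\ldots\geq m_b\geq 1$.
This type has $N=p-1$, and Propositions \ref{terminal}, \ref{canonical class} and \ref{fibers} apply.
The Cauchy--Schwarz Inequality gives
$$
(m_2+\ldots+m_b)^2\leq 6R<6\sqrt{2p}+3<(3p^{1/4}+1)^2,
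$$
and the bound on $n=m_1+\ldots+m_b-1$ follows.
\qed

\medskip
If $p-1\geq 15$ is itself a triangular number, one may take $b=1$ and obtain integral non-normal fibers with $K_X\equiv 0$.
This happens, for example, for $(n,p)=(6,29)$, $(7,37)$ and $(10,67)$.

\section{The function field of the generic fiber}
\label{Function field}

In this section, $f:X\ra T$ is the fibration of type $(n,1)$, with $5\leq n<p$.
Write $K=k(T)$ and $L=k(X)$ for the function fields.
Choose rational functions $s_1,s_2$ on $S$ as in Section \ref{Foliations}.
Then $t_1=s_1^p$ and $t_2=s_2^p$ form a $p$-basis of $K$, and $k(S)=K(s_1,s_2)=K^{1/p}$.

\begin{proposition}
\label{generators}
There are elements $c_0,\ldots,c_n\in L$ such that $L=K(c_0,\ldots,c_n)$ and
\begin{equation}
\label{relation}
t_1=c_0^p+c_1^pt_2+\ldots+c_n^pt_2^n.
\end{equation}
\end{proposition}

\proof
Use the chart for the variable $x=x_{21}$, which has degree one and is annihilated by $D$.
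Put $u_0=s_1$, and $u_i=x_{1i}/x^i$ for $1\leq i\leq n$.
Then $k(Y)=K(s_2,u_0,\ldots,u_n)$, and $L\subset k(Y)$ is the kernel of $\theta=x^{-1}D$, with $[k(Y):L]=p$. We have
$$
\theta(s_2)=1,\qquad \theta(u_i)=u_{i+1}\quad (0\leq i<n),\qquad \theta(u_n)=0.
$$
Since $n<p$, we may define the $c_j$ as the coefficients of the polynomial
$$
Q(\tau)=\sum_{i=0}^n u_i\frac{(\tau-s_2)^i}{i!}=\sum_{j=0}^nc_j\tau^j.
$$
Applying $\theta$ to the coefficients of $Q$ yields a telescoping sum with value zero. Thus $c_j\in L$.
Conversely, $u_i=Q^{(i)}(s_2)$. So $k(Y)$ is generated over $K(c_0,\ldots,c_n)$ by the element $s_2$, whose $p$-th power lies in $K$.
Comparing degrees gives $L=K(c_0,\ldots,c_n)$. Equation \eqref{relation} is the $p$-th power of $s_1=Q(s_2)$.
\qed

\medskip
Recall that a field extension $K\subset M$ is separable if and only if $M\otimes_KK^{1/p}$ is reduced.
For the function field of a variety over $K$, this means that the variety is geometrically reduced.

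\begin{theorem}
\label{primitive}
The extension $K\subset L$ is not separable, but every intermediate field $K\subset M\subsetneq L$ is separable over $K$.
\end{theorem}

\proof
The element $t_2$ is not a $p$-th power in $L$, because $\theta(s_2)\neq 0$.
So $1,t_2,\ldots,t_2^{p-1}$ are linearly independent over $L^p$. For any intermediate field $K\subset M\subset L$, the ring
$$
M\otimes_KK^{1/p}=M[\tau_1,\tau_2]/(\tau_1^p-t_1,\tau_2^p-t_2)
$$
is therefore non-reduced if and only if $t_1\in M^p(t_2)$, that is, if and only if
$t_1=\sum_{j=0}^{p-1}a_j^pt_2^j$ for some $a_j\in M$.
By \eqref{relation}, this holds for $M=L$. If it holds for $M$, then linear independence gives $a_j=c_j$ for $0\leq j\leq n$.
Hence $M$ contains all $c_j$, and $M=L$.
\qed

\medskip
We compare this with the theorem in Section 1.3 of \cite{Ji; Waldron 2021}, quoting from the arXiv version.
It concerns a normal, $\QQ$-factorial, geometrically irreducible variety $F$ of dimension $n$ and Picard number one
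over a function field $K$, such that $K_F+B\equiv 0$ for some effective $B$.
It asserts that for $p>2n+1$ there are a birational model $\tilde F\ra F$ and a contraction $\tilde F\ra W$
of positive relative dimension such that $(\tilde F\otimes_KK^{1/p})_\red$ is birational to
$$
\tilde F\times_W(W\otimes_KK^{1/p})_\red.
$$
For $2n+1<p\leq n(n+1)/2+1$, the generic fiber $F$ of $X\ra T$ satisfies these hypotheses.
By Theorem \ref{primitive}, every variety $W$ of smaller dimension dominated by $\tilde F$ is geometrically reduced.
The displayed fiber product thus equals $\tilde F\otimes_KK^{1/p}$, which is non-reduced at its generic point.
So the assertion does not hold as stated, already for $n=5$ and $p=13$.

\section{A bound for the weights}
\label{Weights}

Weighted projective spaces of fixed dimension can have arbitrarily large index, so one might hope to reach larger primes
with other weights and other derivations. We show that this is impossible, as long as the weights are prime to $p$
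and the foliation has no zeros on the charts.

Let $S$ be any smooth variety. Consider $\shR=\O_S[x_0,\ldots,x_n]$, graded by positive degrees
$a_0\leq\ldots\leq a_n$ prime to $p$, with Euler derivation $H$.

\begin{proposition}
\label{bound}
Let $D$ be a $k$-derivation of $\shR$ that is homogeneous of degree $c\geq 1$.
Suppose that $D$ and $H$ are linearly independent at each point where some $x_i$ is non-zero.
Then $a_i\leq (i+1)c$ for $0\leq i\leq n$.
\end{proposition}

\proof
Set $a_{-1}=0$. It suffices to show $a_i\leq a_{i-1}+c$. Suppose that this fails for some $i$.
Fix a closed point of $S$, and let $Z$ be the linear subspace $x_0=\ldots=x_{i-1}=0$ in the fiber of $\Spec(\shR)$ over it.
The elements of $D(\O_S)$, and the $D(x_l)$ with $l<i$, have positive degree less than $a_i$.
They therefore vanish on $Z$. So both $D$ and $H$ are tangent to $Z$.

Introduce a variable $\lambda$ of degree one, and consider the homogeneous polynomials
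$$
G_l=D(x_l)|_Z-a_l\lambda^cx_l\in k[\lambda,x_i,\ldots,x_n],\qquad i\leq l\leq n,
$$
of degree $a_l+c$. At a common zero we have $D=\lambda^cH$, which forces $x_i=\ldots=x_n=0$.
Hence $\lambda,G_i,\ldots,G_n$ is a homogeneous system of parameters.
It follows that $k[\lambda,x_i,\ldots,x_n]/(G_i,\ldots,G_n)$ is a free $k[\lambda]$-module, of rank
$$
\prod_{l=i}^n\frac{a_l+c}{a_l}>1.
$$
Its fiber over $\lambda=1$ is supported at the origin. The linear terms of $D(x_l)$ involve only variables of degree $a_l+c>a_l$.
So the jacobian matrix of the $G_l$ at this point is triangular, with non-zero diagonal entries $-a_l$.
The fiber thus has length one, which contradicts the value of the rank.
\qed

\medskip
Suppose that the weighted projective space is well-formed, and that $D$ induces a $p$-closed foliation on $\Proj(\shR)$.
As in Proposition \ref{canonical class}, the canonical class of the quotient pulls back to the class of degree $(p-1)c-\sum a_i$.
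By Proposition \ref{bound}, this degree can be negative only if $p\leq (n+1)(n+2)/2$.
So the upper end of the range in Theorem \ref{non-normal} is optimal among such quotients.

\begin{thebibliography}{ccccc}

\bibitem{Ekedahl 1987}
T.\ Ekedahl:
Foliations and inseparable morphisms.
In: Algebraic geometry, Bowdoin 1985, pp.\ 139--149.
Proc.\ Sympos.\ Pure Math.\ 46, Part 2. Amer.\ Math.\ Soc., Providence, 1987.

\bibitem{Ji; Waldron 2021}
L.\ Ji, J.\ Waldron:
Structure of geometrically non-reduced varieties.
Trans.\ Amer.\ Math.\ Soc.\ 374 (2021), 8333--8363; arXiv:1909.04014.

\bibitem{Maddock 2016}
Z.\ Maddock:
Regular del Pezzo surfaces with irregularity.
J.\ Algebraic Geom.\ 25 (2016), 401--429.

\bibitem{Moret-Bailly 1981}
L.\ Moret-Bailly:
Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$. II. Exemples.
Ast\'erisque 86 (1981), 125--140.

\bibitem{Mori; Saito 2003}
S.\ Mori, N.\ Saito:
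Fano threefolds with wild conic bundle structures.
Proc.\ Japan Acad.\ Ser.\ A Math.\ Sci.\ 79 (2003), 111--114.

\bibitem{Patakfalvi; Waldron 2022}
Zs.\ Patakfalvi, J.\ Waldron:
Singularities of general fibers and the LMMP.
Amer.\ J.\ Math.\ 144 (2022), 505--540; arXiv:1708.04268.

\bibitem{Posva; Roesler; Yasuda 2026}
Q.\ Posva, L.\ R\"osler, T.\ Yasuda:
On linear $\alpha_p$-quotients.
Preprint, arXiv:2603.07152.

\bibitem{Reid 1987}
M.\ Reid:
Young person's guide to canonical singularities.
In: Algebraic geometry, Bowdoin 1985, pp.\ 345--414.
Proc.\ Sympos.\ Pure Math.\ 46, Part 1. Amer.\ Math.\ Soc., Providence, 1987.

\bibitem{Roessler; Schroeer 2022}
D.\ R\"ossler, S.\ Schr\"oer:
Moret-Bailly families and non-liftable schemes.
Algebr.\ Geom.\ 9 (2022), 93--121.

\bibitem{Rudakov; Shafarevich 1976}
A.\ Rudakov, I.\ Shafarevich:
Inseparable morphisms of algebraic surfaces.
Math.\ USSR Izv.\ 10 (1976), 1205--1237.

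\bibitem{Schroeer 2007}
S.\ Schr\"oer:
Weak del Pezzo surfaces with irregularity.
Tohoku Math.\ J.\ 59 (2007), 293--322.

\bibitem{Schroeer 2010}
S.\ Schr\"oer:
On fibrations whose geometric fibers are nonreduced.
Nagoya Math.\ J.\ 200 (2010), 35--57.

\bibitem{Tanaka 2018}
H.\ Tanaka:
Behavior of canonical divisors under purely inseparable base changes.
J.\ Reine Angew.\ Math.\ 744 (2018), 237--264.

\bibitem{Tate 1952}
J.\ Tate:
Genus change in inseparable extensions of function fields.
Proc.\ Amer.\ Math.\ Soc.\ 3 (1952), 400--406.

\bibitem{Tonini; Yasuda 2018}
F.\ Tonini, T.\ Yasuda:
Notes on the motivic McKay correspondence for the group scheme $\alpha_p$.
Preprint, 2018.

\bibitem{Wang; Zhang 2026}
C.\ Wang, L.\ Zhang:
Geometric singularities of regular surfaces with nef anti-canonical divisors over imperfect fields.
Preprint, arXiv:2604.05293.

\bibitem{Yasuda 2014}
T.\ Yasuda:
The $p$-cyclic McKay correspondence via motivic integration.
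Compos.\ Math.\ 150 (2014), 1125--1168.

\end{thebibliography}
\end{document}
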